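\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Conv}{Conv}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Lipschitz monomials on toric singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernard, Ch\'avez-Mart\'inez and Giles Flores have characterized, by means of Newton polyhedra and lattices, the monomials lying in the Lipschitz saturation of a toric singularity. We give a short proof of their theorem, valid in every dimension and with no assumption on the normalization. It compares the values of a monomial at two points of the torus and requires no expansion of arcs. We also show that, when the normalization is singular, the lattice condition has to be read in the lattice of the torus and not in a free presentation of it.
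\end{abstract}

\section*{Introduction}

Motivated by Zariski's work on equisingularity \cite{Za}, Pham and Teissier \cite{PT} attached to a reduced complex analytic germ the algebra of its Lipschitz meromorphic functions. This algebra, the Lipschitz saturation, lies between the local ring and its normalization. For an irreducible curve it is described by a numerical semigroup, see \cite{BGG}, and Campillo \cite{Ca} showed that it can be reached by adjoining suitable fractions.

In higher dimension, Duarte and Giles Flores \cite{DG} proved that the saturation of a toric singularity is toric when the normalization is smooth. Bernard, Ch\'avez-Mart\'inez and Giles Flores then determined which monomials it contains \cite[Theorem 3.7]{BCG}, and software for this computation is now available \cite{SS}. The hard part of their theorem is that their combinatorial condition is sufficient. They establish it by expanding an arbitrary pair of arcs and eliminating one variable at a time, which produces a flag of vector spaces recording all possible cancellations of leading terms \cite[3.1--3.7]{BCG}. We know of no other proof.

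The purpose of this note is to replace that analysis with one estimate. Let $x^{\gamma_1},\dots,x^{\gamma_n}$ be the coordinates of the singularity, and let $x^u$ be the monomial to be tested. At a given point $x$, we keep only the coordinates with $|x^{\gamma_i}|\geq|x^u|$. The combinatorial condition says that $x^u$ is a Laurent monomial in these. Relative errors propagate through a Laurent monomial with a bounded factor. Since the coordinates we kept are at least as large as $x^u$, absolute errors do too, and this is the Lipschitz inequality. The closest earlier argument is the proof of Campillo's criterion (\cite[Proposition 1.1]{Ca}, see also \cite[Proposition 1.1]{BCG}), which handles products and quotients of fixed functions dominating a given one. The new point is to let these functions depend on $x$.

Section \ref{SecPT} recalls the general characterization of the saturation by an inequality, which is our only input from singularity theory. Section \ref{SecNot} shows that the condition is necessary, with the same test curves as \cite[Proposition 2.4]{BCG}. Section \ref{SecMain} proves the main result, Theorem \ref{ThMain}, and compares it with the wording of \cite{BCG}. There, the lattice condition is imposed on lifts of the exponents to a free semigroup. This makes no difference for a smooth normalization with its usual coordinates. In general the lifted condition is still sufficient, as our theorem shows, but it is not necessary (Example \ref{ExLifts}). We therefore state the theorem for the exponents themselves.

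\section{The criterion of Pham and Teissier}\label{SecPT}

Let $(X,0)\subset(\C^n,0)$ be a reduced and irreducible germ, with coordinates $z_1,\dots,z_n$ and normalization $(\overline X,0)$. Let $I_\Delta\subset\Ocal_{\overline X\times\overline X,0}$ be the ideal generated by the functions $z_i(x)-z_i(y)$. The Lipschitz saturation $\Ocal_{X^s,0}$ consists of the $f\in\Ocal_{\overline X,0}$ such that $f(x)-f(y)$ is integral over $I_\Delta$. It owes its name to the following classical fact.

\begin{theorem}[{\cite[Section 1]{PT}}]\label{ThPT}
A germ $f\in\Ocal_{\overline X,0}$ lies in $\Ocal_{X^s,0}$ if and only if there is a constant $C$ such that $|f(x)-f(y)|\leq C\max_i|z_i(x)-z_i(y)|$ for all $x,y$ in some neighborhood of $0$ in $\overline X$.
\end{theorem}

This is one of the standard descriptions of integral dependence \cite[Theorem 2.1]{LT}. The description by arcs, on which \cite{BCG} relies, is another.

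We now specialize to toric singularities. Let $\Gamma$ be the semigroup generated by $\gamma_1,\dots,\gamma_n\in\Z^d$. As usual, $\Gamma$ spans the group $\Z^d$ and the cone $\sigma=\R_{\geq0}\Gamma$ is strongly convex. We take the $\gamma_i$ nonzero, since a zero generator affects neither condition of Theorem \ref{ThMain}. Let $X\subset\C^n$ be the toric variety with coordinates $z_i=x^{\gamma_i}$. Its normalization $\overline X$ is the toric variety of $\overline\Gamma=\sigma\cap\Z^d$, and contains $T=(\C^*)^d$ as a dense open subset. We want to describe
\[
\Gamma^s:=\big\{u\in\overline\Gamma \mid x^u\in\Ocal_{X^s,0}\big\}.
\]

\begin{notation}
For $x,y\in T$ and $\eta>0$, put
\[
D(x,y):=\max_{1\leq i\leq n}|x^{\gamma_i}-y^{\gamma_i}|,
\qquad
U_\eta:=\big\{x\in T \mid |x^{\gamma_i}|<\eta\text{ for all }i\big\}.
\]
To a subset $I\subseteq\{1,\dots,n\}$ we attach a Newton polyhedron and a lattice,
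\[
\Ncal_I:=\Conv(\gamma_i\mid i\in I)+\sigma,
\qquad
L_I:=\sum_{i\notin I}\Z\gamma_i .
\]
Here $\Ncal_\emptyset=\emptyset$, and an empty sum of groups is $\{0\}$. In \cite{BCG}, $\Ncal_I$ is written $\Ncal_\sigma(\gamma_i\mid i\in I)$.
\end{notation}

Every element of $\overline\Gamma$ has a positive multiple in $\Gamma$, so the inequalities $|x^{\gamma_i}|<\eta$ define a basis of neighborhoods of $0$ in $\overline X$. As $T$ is dense, Theorem \ref{ThPT} says that $u\in\overline\Gamma$ belongs to $\Gamma^s$ if and only if there are $C,\eta>0$ such that
\begin{equation}\label{EqLip}
|x^u-y^u|\leq C\,D(x,y)\qquad\text{for all }x,y\in U_\eta.
\end{equation}

\section{Monomials outside the Lipschitz saturation}\label{SecNot}

To violate \eqref{EqLip}, we look for two points which agree in the coordinates outside $I$, and at which the coordinates in $I$ are much smaller than $x^u$.

\begin{prop}\label{PropNot}
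Let $u\in\overline\Gamma$. If $u\notin\Ncal_I$ and $u\notin L_I$ for some $I\subseteq\{1,\dots,n\}$, then $u\notin\Gamma^s$.
\end{prop}

\begin{proof}
Since $L_\emptyset=\Z^d$, the set $I$ is not empty. Choose $v\in\R^d$ separating $u$ from the closed convex set $\Ncal_I$, so that $\langle u,v\rangle<\inf_{s\in\Ncal_I}\langle s,v\rangle$. This infimum is finite, hence $\langle\cdot,v\rangle\geq0$ on $\sigma$. After adding a small linear form which is positive on $\sigma\setminus\{0\}$, we have
\[
\langle\gamma_i,v\rangle>0\ \text{ for all }i,
\qquad
\langle u,v\rangle<\mu:=\min_{i\in I}\langle\gamma_i,v\rangle .
\]
The characters of the finitely generated abelian group $\Z^d/L_I$ separate its elements. So there is $a\in(S^1)^d$ with $a^u\neq1$ and $a^{\gamma_i}=1$ for all $i\notin I$.

For $0<t<1$, let $x=(t^{v_1},\dots,t^{v_d})$ and $y=ax$. Both points lie in any given $U_\eta$ once $t$ is small, and
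\[
|x^u-y^u|=|1-a^u|\,t^{\langle u,v\rangle},\qquad D(x,y)\leq2t^\mu .
\]
Hence \eqref{EqLip} fails as $t\to0$.
\end{proof}

\section{The semigroup of the Lipschitz saturation}\label{SecMain}

We now show that Proposition \ref{PropNot} gives the only obstruction.

\begin{theorem}\label{ThMain}
Let $(X,0)$ be a toric singularity, with semigroup $\Gamma$ generated by $\gamma_1,\dots,\gamma_n$. For $u\in\overline\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(1)] $u\in\Gamma^s$.
\item[(2)] For every $I\subseteq\{1,\dots,n\}$ with $u\notin\Ncal_I$, we have $u\in L_I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{PropNot} gives $(1)\Rightarrow(2)$. Assume (2), with $u\neq0$ since the case $u=0$ is trivial. For each $I$ such that $u\in L_I$, fix an expression $u=\sum_{i\notin I}c_i\gamma_i$ with $c_i\in\Z$, and put $P_I(w)=\prod_{i\notin I}w_i^{c_i}$. These finitely many Laurent monomials have bounded derivatives on the polydisc $|w_i-1|\leq\frac12$ and equal $1$ at its center. So there is $C\geq4$ such that, for each of them,
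\begin{equation}\label{EqP}
|P_I(w)-1|\leq C\max_{i\notin I}|w_i-1|\qquad\text{on this polydisc.}
\end{equation}

We prove \eqref{EqLip} with this $C$ and $\eta=1$. Let $x,y\in U_1$ and $D=D(x,y)$. By symmetry, we may assume $r:=|x^u|\geq|y^u|$. If $D\geq r/2$, then $|x^u-y^u|\leq2r\leq CD$. So suppose $D<r/2$, and let
\[
I:=\big\{i \mid |x^{\gamma_i}|<r\big\}.
\]
The linear form $\lambda(s)=\sum_ks_k\log|x_k|$ is nonpositive on $\sigma$, because $x\in U_1$, and it satisfies $\lambda(\gamma_i)<\lambda(u)$ for $i\in I$. Thus $\lambda<\lambda(u)$ on $\Ncal_I$. It follows that $u\notin\Ncal_I$, so $u\in L_I$ by (2).

For $i\notin I$, we have $|x^{\gamma_i}|\geq r$, so $w_i:=y^{\gamma_i}/x^{\gamma_i}$ satisfies $|w_i-1|\leq D/r<\frac12$. Since $P_I(w)=y^u/x^u$, inequality \eqref{EqP} yields
\[
|x^u-y^u|=r\,|P_I(w)-1|\leq r\cdot C\,\frac Dr=CD.\qedhere
\]
\end{proof}

The argument is just as short if one uses valuations in place of Theorem \ref{ThPT}.

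\begin{rmk}
In a Noetherian domain, an element is integral over an ideal if and only if it lies in the extension of that ideal to every discrete valuation ring between the domain and its fraction field \cite[Theorem 6.8.3]{SH}. Let $k$ be any field, and let $K$ be the fraction field of $k[\overline\Gamma]\otimes_kk[\overline\Gamma]$. The two factors define points $x,y\in(K^*)^d$. A valuation ring as above gives an ultrametric absolute value on $K$ with $|x^{\gamma_i}|,|y^{\gamma_i}|\leq1$, and we need $|x^u-y^u|\leq D$.

Assume (2), and define $r$, $I$ and $w_i$ as in the proof. The inequality is clear if $D\geq r$. Otherwise the $w_i$, $i\notin I$, lie in the multiplicative group $\{w\mid|w-1|\leq D/r\}$, and so does $y^u/x^u$ because $u\in L_I$. Thus (2) puts $x^u$ in the Lipschitz saturation of $k[\Gamma]$ in $k[\overline\Gamma]$, in any characteristic.
\end{rmk}

\subsection{The formulation with lifted exponents}

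In \cite[Theorem 3.7]{BCG}, one chooses generators $\delta_1,\dots,\delta_m$ of $\overline\Gamma$, which define a map $\pi:\Z^m\to\Z^d$, $e_k\mapsto\delta_k$. One also chooses $p_i,q\in\N^m$ with $\pi(p_i)=\gamma_i$ and $\pi(q)=u$. The condition stated there is:
\begin{enumerate}
\item[$(2')$] For every $I\subseteq\{1,\dots,n\}$ with $u\notin\Ncal_I$, we have $q\in\sum_{i\notin I}\Z p_i$.
\end{enumerate}
Our condition (2) is exactly $(2')$ with the last relation read modulo $\ker\pi$. Hence Theorem \ref{ThMain} proves $(2')\Rightarrow(1)$ for every toric singularity and all choices of lifts. It also proves $(1)\Rightarrow(2')$ whenever $\pi$ is injective. This covers the case of a smooth normalization with its usual coordinates, which is the case announced in the introduction of \cite{BCG}.

When $\pi$ is not injective, the coefficients chosen for the arcs in \cite[Proposition 2.4]{BCG} need not satisfy the relations among the $x^{\delta_k}$. We close with an example showing that $(1)\Rightarrow(2')$ can then fail, so that passing to the quotient by $\ker\pi$ is unavoidable.

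\begin{ex}\label{ExLifts}
Let $\Gamma$ be generated by $\gamma_1=(1,0)$, $\gamma_2=(1,1)$ and $\gamma_3=(3,6)$. Then $\sigma=\{0\leq s_2\leq2s_1\}$, and $\overline\Gamma$ is minimally generated by $\delta_1=(1,0)$, $\delta_2=(1,1)$ and $\delta_3=(1,2)$. The only possible lifts of the $\gamma_i$ are $p_1=e_1$, $p_2=e_2$ and $p_3=3e_3$. Every point of $\Ncal_{\{3\}}$ has second coordinate at least $6$.

The element $u=(2,2)=2\gamma_2$ lies in $\Gamma$, hence in $\Gamma^s$. But $u\notin\Ncal_{\{3\}}$, and its lift $q=e_1+e_3$ is not in $\Z p_1+\Z p_2$. So (1) holds and $(2')$ fails.

A better choice of $q$ does not always help. Take $u=(3,4)$. Both $u-\gamma_1$ and $u-\gamma_2$ lie in $\sigma$, so $u\notin\Ncal_I$ forces $I\subseteq\{3\}$, and then $L_I=\Z^2$. Thus $u\in\Gamma^s$ by Theorem \ref{ThMain}. However $u\notin\Ncal_{\{3\}}$, and neither of the two lifts of $u$, namely $2e_2+e_3$ and $e_1+2e_3$, lies in $\Z p_1+\Z p_2$.
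\end{ex}

\end{document}
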